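\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,combelow,tikz}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fgl}{\mathfrak{gl}}

\title{Shuffle exponentials, lattice paths and auxiliary colours}
\author{Claude}
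\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Garbali and Negu\cb{t} which expresses the conic partition function of the $\fgl_{n|m}$ vertex model as an exponential in the matrix shuffle algebra. The original argument passes through quantum toroidal algebras, and depends on a conjecture when $m>0$. Ours uses only the Hecke algebra form of the $R$-matrix, and is unconditional for all $n$ and $m$.
\end{abstract}

\maketitle

\section{Introduction}

Commuting elements of shuffle algebras can often be written as partition functions of vertex models. For the shuffle algebra of type $\fgl_1$, Garbali and Zinn-Justin \cite{GZJ} obtained such elements from coloured paths on a square grid. Garbali and Gunna \cite{GG} placed the grid on a cone, and found that the generating series of the resulting partition functions is an exponential with respect to the shuffle product.

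When paths are allowed to end on the base of the cone, the partition function becomes a matrix, and the relevant product is that of the matrix shuffle algebra of Negu\cb{t} \cite{Ng}. Garbali and Negu\cb{t} \cite[Theorem 1]{GN} extended the exponential formula to this setting. Their proof uses the structure of the slope $0$ subalgebra, an anti-isomorphism with a second matrix shuffle algebra, a calculation of iterated residues, and the isomorphisms of the quantum toroidal algebra with two different double shuffle algebras. One of these isomorphisms is a conjecture for $\fgl_{n|m}$ with $m>0$, and the theorem of \cite{GN} is conditional in that case.

In this paper we prove the formula directly, for all $n$ and $m$, with none of these ingredients. We make no claim about the conjectural isomorphism itself.

\subsection{The partition function}
Let $d=n+m\geq 1$ (for $d=0$ there is nothing to prove) and $\BF=\mathbb C(q,t^{1/2})$. Let $V$ be the $\BF$-vector space with a basis labelled by the colours $\CI=\{1\ldots d\}$. Fix signs $\epsilon_1\ldots\epsilon_d$, of which $n$ are $+1$ and $m$ are $-1$, in any order. Set:
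\begin{equation}\label{eq:tau}
\tau_a:=\epsilon_a t^{-\epsilon_a/2},\qquad c:=t^{-1/2}-t^{1/2}=\tau_a-\tau_a^{-1}.
\end{equation}
The Boltzmann weights of \cite{GN} are the entries of the following matrix $\check R(\zeta)$ acting on $V\otimes V$:
\begin{equation}\label{eq:R}
\check R(\zeta):=T+\frac{c\,\zeta}{1-\zeta},
\qquad
T\ket{a,b}:=\begin{cases}
\ket{b,a} & a<b,\\
\tau_a\ket{a,a} & a=b,\\
\ket{b,a}+c\ket{a,b} & a>b.
\end{cases}
\end{equation}
We write $\check R_i$ and $T_i$ for these matrices acting in the tensor factors $i,i+1$. With $E_{ab}$ the matrix units and $\hat u:=\sum_{a\in\CI}u_aE_{aa}$, the conic partition function and its generating series are:
\begin{equation}\label{eq:Z}
Z_N:=\Tr_{N+1\ldots 2N}\left[\prod_{j=1}^N\prod_{i=1}^N\check R_{N+j-i}\left(\frac{z_{N-i+1}}{qz_j}\right)\cdot\left(1\otimes\hat u^{\otimes N}\right)\right],
\qquad Z(v):=\sum_{N\geq0}Z_Nv^N.
\end{equation}
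The double product is an $N\times N$ lattice, and the trace glues two adjacent sides of it to form a cone. The entries of $Z_N$ are weighted counts of coloured paths on this cone with prescribed endpoints, in which a loop of colour $a$ receives the factor $u_a$.

Let $*$ be the shuffle product, recalled in Subsection \ref{sub:shuffle}, and let $[A,B]=A*B-B*A$. For $i\in\CI$ define $S_k^{(i)}\in\End(V^{\otimes k})(z_1\ldots z_k)$ recursively by:
\begin{equation}\label{eq:S}
S_1^{(i)}=\frac{1}{q-1}\sum_{a\in\CI}q^{\delta_{a>i}}E_{aa},
\qquad
(z_1+\dots+z_k)S_k^{(i)}=\left[S_{k-1}^{(i)},z_1S_1^{(i)}\right].
\end{equation}

\begin{thm}\label{thm:main}
For all $n$ and $m$, the elements $S_k^{(i)}$ commute with each other under $*$, and:
\begin{equation}\label{eq:main}
Z(v)=\exp_*\left(\sum_{k=1}^\infty\frac{v^k}{k}\sum_{i=1}^{d}\left(y_{i+1}^k-t^{\epsilon_ik}y_i^k\right)S_k^{(i)}\right)
\end{equation}
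where $y_i:=\epsilon_it^{-\epsilon_i/2}u_i$ for $i\in\CI$, and $y_{d+1}:=qy_1$.
\end{thm}

\subsection{The method}
We insert an auxiliary colour $i+\frac12$ in every gap between the original colours and at both ends. Auxiliary colours may form loops, but may not reach the base of the cone. In degree $1$, the partition function with a loop of colour $i+\frac12$ is $cS_1^{(i)}$. The proof then rests on two facts.

First, loops with disjoint sets of colours contribute multiplicatively, because a corner of the lattice freezes. Hence $Z(v)$ is a product of series $Z^{(j)}$ with loops of a single colour $j$, and these commute with all the $S_1^{(i)}$. Second, a linear relation between the loop colours $j-\frac12$, $j$ and $j+\frac12$ gives the recursion:
\begin{equation}\label{eq:rec}
(z_1+\dots+z_N)Z_N^{(j)}=\tau_j\,Z_{N-1}^{(j)}*\left(z_1S_1^{(j-1)}\right)-\tau_j^{-1}\left(z_1S_1^{(j)}\right)*Z_{N-1}^{(j)}
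\end{equation}
where $S_1^{(0)}:=qS_1^{(d)}$. Theorem \ref{thm:main} follows by taking a logarithm.

Several of our tools have precedents. Shuffle products were realized by lattices in \cite{GZJ,GG}. The trace map $\Psi$ is taken from \cite{GN}, and the second step in the proof of our Proposition \ref{prop:product} is an elementary special case of \cite[Proposition 3]{GN}. Additional colours appear in \cite[Section 4.7]{GN}, where they are used to draw consequences from the exponential formula. The idea of viewing multiplication by $z_1+\dots+z_k$ as a commutator with an element on which $\ad S_k^{(i)}$ acts as a $k$-th power comes from the proof of \cite[Proposition 7]{GN}. There this action is imported from the quantum toroidal algebra, while we deduce it from \eqref{eq:rec}. Finally, a scalar recursion of the same shape as \eqref{eq:rec}, for a different partition function, was obtained by indirect means in \cite[Theorem 2]{GZJ}. No result of these papers is assumed below.

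\subsection{Overview of the paper}
Section \ref{sec:shuffle} sets up the shuffle product and the auxiliary colours. In Section \ref{sec:product} we factor $Z(v)$. In Section \ref{sec:exp} we prove the recursion \eqref{eq:rec} and deduce Theorem \ref{thm:main}.

\section{The matrix shuffle algebra}\label{sec:shuffle}

This section collects the definitions that we need, following \cite{Ng,GN}. Pole and wheel conditions will play no role.

\subsection{The $R$-matrix}
The matrix $T$ satisfies the Hecke relations, as one checks on two and three tensor factors:
\begin{equation}\label{eq:Hecke}
T-T^{-1}=c,\qquad T_1T_2T_1=T_2T_1T_2.
\end{equation}
Thus $\check R(\zeta)=(T-\zeta T^{-1})/(1-\zeta)$, and \eqref{eq:Hecke} gives the usual Yang--Baxter and unitarity relations:
\[
\check R_1(\zeta)\check R_2(\zeta\eta)\check R_1(\eta)=\check R_2(\eta)\check R_1(\zeta\eta)\check R_2(\zeta),
\qquad
\check R(\zeta)\check R(\zeta^{-1})=\frac{(1-t\zeta)(1-t^{-1}\zeta)}{(1-\zeta)^2}.
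\]

Consider a wiring diagram whose lines run downwards and carry the parameters $z=(z_1\ldots z_N)$ at the top. To a crossing in positions $i,i+1$, with $z_a$ arriving from the left and $z_b$ from the right, we assign $\check R_i(z_b/z_a)$. These operators are composed with the topmost acting first. By the Yang--Baxter equation, all reduced diagrams which end in the order $z_\sigma=(z_{\sigma(1)}\ldots z_{\sigma(N)})$ give the same operator $\check R_\sigma(z)$. By unitarity, non-reduced diagrams give scalar multiples of it. Note that $\check R_\sigma(qz)=\check R_\sigma(z)$.

For $x=(x_1\ldots x_l)$ and $w=(w_1\ldots w_k)$, let $\CR(x,w)$ be the operator of the reduced diagram from $(x,w)$ to $(w,x)$. This diagram is an $l\times k$ lattice, and the double product in \eqref{eq:Z} is $\CR(qz,z)$. For $\pi\in\fS_l$ and $\rho\in\fS_k$ we have:
\begin{equation}\label{eq:slide}
\left(\check R_\rho(w)\otimes\check R_\pi(x)\right)\CR(x,w)=\CR(x_\pi,w_\rho)\left(\check R_\pi(x)\otimes\check R_\rho(w)\right)
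\end{equation}
since the two sides are reduced diagrams of the same permutation.

\subsection{The shuffle product}\label{sub:shuffle}
By a \emph{tensor} of degree $N$ we mean an element $X\in\End(V^{\otimes N})(z_1\ldots z_N)$ which conserves colours: for each word $\gamma$ in the colours, $X\ket\gamma$ is a combination of rearrangements of $\ket\gamma$. By the previous subsection, the formula:
\[
(\sigma\cdot X)(z):=\check R_\sigma(z)^{-1}X(z_\sigma)\check R_\sigma(z)
\]
defines an action of $\fS_N$ on tensors. Invariant tensors are called \emph{symmetric}, and we put $\Sym X:=\sum_{\sigma\in\fS_N}\sigma\cdot X$.

Let $A$ and $B$ be tensors of degrees $k$ and $l$. Split $z=(x,w)$ with $x$ of length $l$ and $w$ of length $k$, and set:
\begin{equation}\label{eq:Gamma}
\Gamma_{A,B}:=(1\otimes A(w))\,\CR(qw,x)\,(1\otimes B(x))\,\CR(x,w).
\end{equation}
By \eqref{eq:slide} we have $(\pi\times\rho)\cdot\Gamma_{A,B}=\Gamma_{\rho\cdot A,\pi\cdot B}$. The shuffle product of symmetric tensors is:\footnote{This is a sum over $\fS_{k+l}/\fS_l\times\fS_k$. Cancelling the double crossings in each term by unitarity gives the defining formula of \cite[Section 2.3]{GN}. Our $\check R_\sigma^{-1}$ is the true inverse matrix, which accounts for the scalars $1/f_\sigma$ written there.}
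\begin{equation}\label{eq:shuffle}
A*B:=\frac{1}{k!\,l!}\Sym\Gamma_{A,B}.
\end{equation}

Let us recall why it is associative. If $C$ has degree $r$, then $(A*B)*C$ and $A*(B*C)$ are obtained by applying $\frac1{k!\,l!\,r!}\Sym$ to:
\begin{align*}
\Gamma_{\Gamma_{A,B},C}&=A_3\,\CR_{23}\,B_3\,(\CR_{23}\CR_{12}\CR_{23})\,C_3\,\CR_{23}\CR_{12},\\
\Gamma_{A,\Gamma_{B,C}}&=A_3\,\CR_{23}\CR_{12}\,B_3\,\CR_{23}\,C_3\,(\CR_{23}\CR_{12}\CR_{23}).
\end{align*}
Here the subscripts give the positions of blocks of lines, and the parameters of each block carry a factor $q$ until the block meets its tensor. Both brackets can be replaced by $\CR_{12}\CR_{23}\CR_{12}$, and $\CR_{12}$ commutes with $B_3$ and $C_3$, so the two expressions agree.

We denote the algebra of symmetric tensors by $\CV$. The map given in degree $N$ by:
\[
\partial X:=(z_1+\dots+z_N)X
\]
is a derivation of $\CV$, and it is injective in positive degrees.

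\subsection{Auxiliary colours}
All of the above makes sense for any finite ordered set of colours with signs. Let $W\supset V$ be the space with colours:
\[
\widetilde\CI:=\left\{\tfrac12,1,\tfrac32\ldots d,d+\tfrac12\right\}
\]
where the new colours have sign $+1$. Since colours are conserved, a tensor $X$ on $W^{\otimes N}$ restricts to a tensor $X|_V$ on $V^{\otimes N}$. The $R$-matrix of $W$ restricts to that of $V$, so restriction preserves symmetry and the shuffle product.

\section{Products of partition functions}\label{sec:product}

In this section all tensors are taken over $W$. We show that loops with disjoint colours contribute multiplicatively, and use this to factor $Z(v)$.

\subsection{The map $\Psi$}
For a tensor $X$ of degree $N$ define the tensor:
\[
\Psi[X]:=\Tr_{N+1\ldots2N}\left[\CR(qz,z)(1\otimes X(z))\right].
\]
By \eqref{eq:slide}, conjugation by $\check R_\sigma(z)\otimes\check R_\sigma(z)$ takes $\CR(qz,z)$ to $\CR(qz_\sigma,z_\sigma)$. Together with the cyclicity of the trace, this gives:
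\begin{equation}\label{eq:equiv}
\Psi[\sigma\cdot X]=\sigma\cdot\Psi[X].
\end{equation}
In particular $\Psi$ preserves symmetric tensors. We say that a tensor is \emph{supported} on a set of words if it annihilates $\ket\gamma$ for every word $\gamma$ outside that set.

\begin{prop}\label{prop:product}
Let $J,K\subset\widetilde\CI$ be disjoint. Let $A$, $B$ and $X$ be symmetric tensors, supported respectively on $J^k$, on $K^l$ and on the rearrangements of the words in $K^l\times J^k$. Suppose that:
\begin{equation}\label{eq:block}
X(x,w)\ket\gamma=(B(x)\otimes A(w))\ket\gamma\qquad\text{for all }\gamma\in K^l\times J^k.
\end{equation}
Then $\Psi[X]=\Psi[A]*\Psi[B]$.
\end{prop}

\begin{proof}
Let $P:W^{\otimes k}\otimes W^{\otimes l}\to W^{\otimes l}\otimes W^{\otimes k}$ exchange the two factors, and put:
\[
Y:=(B(x)\otimes A(w))P,\qquad G:=Y\,\CR(x,w).
\]
By \eqref{eq:shuffle} and \eqref{eq:equiv}, it is enough to prove that $X=\frac1{k!\,l!}\Sym G$ and that $\Psi[G]=\Gamma_{\Psi[A],\Psi[B]}$.

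\smallskip
\emph{Step 1.} By \eqref{eq:slide}, $G$ is invariant under $\fS_l\times\fS_k$. Hence $X':=\frac1{k!\,l!}\Sym G$ is the sum of the terms:
\[
\sigma\cdot G=\check R_\sigma(z)^{-1}\,Y(z_\sigma)\,\CR(z_\sigma)\check R_\sigma(z)
\]
over the permutations $\sigma$ which increase on the first $l$ and on the last $k$ positions. The $\ell(\sigma)$ pairs of lines which cross in $\check R_\sigma$ cross again in $\CR$. Therefore $\CR(z_\sigma)\check R_\sigma(z)$ is a scalar multiple of a product of $kl-\ell(\sigma)$ matrices $\check R_i$.

Apply this product to $\ket\gamma$ with $\gamma\in K^l\times J^k$. Each $\check R_i$ either keeps a word or swaps two adjacent letters. The tensor $Y$ is supported on $J^k\times K^l$, and $kl$ swaps are needed to reach this set. So only $\sigma=1$ contributes, and in that term every crossing swaps two different colours, with weight $1$. Thus $X'$ also satisfies \eqref{eq:block}, and the symmetric tensor $D:=X-X'$ annihilates $\ket\gamma$ for all $\gamma\in K^l\times J^k$.

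Now let $\gamma$ be any word with $D\ket\gamma=0$, and let $s_i$ be a simple transposition with $s_i\gamma\neq\gamma$. Since $\check R_i\ket\gamma$ equals $\ket{s_i\gamma}$ plus a multiple of $\ket\gamma$, the symmetry of $D$ gives:
\[
D(z_{s_i})\ket{s_i\gamma}=D(z_{s_i})\check R_i(z_{i+1}/z_i)\ket\gamma=\check R_i(z_{i+1}/z_i)D(z)\ket\gamma=0.
\]
Hence $D$ annihilates all rearrangements of the words in $K^l\times J^k$. Both $X$ and $X'$ are supported on these, so $D=0$.

\smallskip
\emph{Step 2.} Move the factor $\CR(x,w)=\CR(qx,qw)$ of $G$ around the trace, and then through the lattice by \eqref{eq:slide}. This gives $\Psi[G]=Q\,\CR(x,w)$, where $Q$ is the partial trace of $\CR\big((qw,qx),(x,w)\big)(1\otimes Y)$. Cutting the lattice into four rectangles, and using subscripts for the positions of the blocks, we have:
\begin{equation}\label{eq:Q}
Q=\Tr_{34}\left[\CR_{23}(qw,w)\,\CR_{12}(qw,x)\,\CR_{34}(qx,w)\,\CR_{23}(qx,x)\,Y_{34}\right].
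\end{equation}
By bilinearity we may compute $Q$ for $A=\ket\alpha\bra{\alpha'}$ and $B=\ket\beta\bra{\beta'}$, with $\alpha,\alpha'\in J^k$ and $\beta,\beta'\in K^l$. Then $Y=\ket{\beta,\alpha}\bra{\alpha',\beta'}$. Drawing each block as a single line:
\[
Q=\quad
\begin{tikzpicture}[scale=0.7,baseline=(current bounding box.center)]
\draw[thick,->] (0,3)--(0,2)--(2,0);
\draw[thick,->] (1,3)--(3,1)--(3,0);
\draw[thick,->] (2,3)--(0,1)--(0,0);
\draw[thick,->] (3,3)--(3,2)--(1,0);
\draw (2.5,1.5) circle (0.25);
\node[above] at (0,3.6) {$\scriptstyle qw$};
\node[above] at (1,3.6) {$\scriptstyle qx$};
\node[above] at (2,3.6) {$\scriptstyle x$};
\node[above] at (3,3.6) {$\scriptstyle w$};
\node[above] at (2,3) {$\scriptstyle \beta$};
\node[above] at (3,3) {$\scriptstyle \alpha$};
\node[below] at (2,0) {$\scriptstyle \alpha'$};
\node[below] at (3,0) {$\scriptstyle \beta'$};
\end{tikzpicture}
\]
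The circled rectangle $\CR_{34}(qx,w)$ is frozen. Indeed, suppose that a $w$-line enters a crossing with a colour in $J$, and a $qx$-line leaves it with a colour in $K$. These colours differ, so by \eqref{eq:R} both lines keep their colours and the weight is $1$. This applies to the rightmost crossing, and then inductively to all the others. Hence $\bra{\beta'}_4\,\CR_{34}(qx,w)\,\ket\alpha_4=\ket\alpha_3\bra{\beta'}_3$, and \eqref{eq:Q} becomes:
\begin{align*}
Q&=\bra{\alpha'}_3\CR_{23}(qw,w)\ket\alpha_3\cdot\CR_{12}(qw,x)\cdot\bra{\beta'}_3\CR_{23}(qx,x)\ket\beta_3\\
&=(1\otimes\Psi[A](w))\,\CR(qw,x)\,(1\otimes\Psi[B](x)).
\end{align*}
Comparing with \eqref{eq:Gamma}, we obtain $\Psi[G]=\Gamma_{\Psi[A],\Psi[B]}$.
\end{proof}

\subsection{Loops of one colour}
A constant tensor which acts by a scalar on each rearrangement class of words commutes with all $\check R_i$, so it is symmetric. For $a\in\widetilde\CI$ we may therefore define:
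\[
Z_N^{(a)}:=\Psi\left[E_{aa}^{\otimes N}\right]\big|_V\in\CV,\qquad Z^{(a)}(u):=\sum_{N\geq0}Z_N^{(a)}u^N.
\]
For $r\neq a$, formula \eqref{eq:R} gives $\bra{r,a}\check R(q^{-1})\ket{r,a}=c\,q^{\delta_{r>a}}/(q-1)$. With $S_1^{(0)}=qS_1^{(d)}$ as before, this says that:
\begin{equation}\label{eq:half}
Z_1^{(i+1/2)}=c\,S_1^{(i)},\qquad 0\leq i\leq d.
\end{equation}

\begin{cor}\label{cor:factor}
We have $Z(v)=Z^{(1)}(vu_1)*\dots*Z^{(d)}(vu_d)$. Moreover, the elements $S_1^{(0)}\ldots S_1^{(d)}$ commute with each other, and with $Z^{(j)}(u)$ for every $j\in\CI$.
\end{cor}

\begin{proof}
For $J\subset\widetilde\CI$ let $\hat u_J=\sum_{a\in J}u_aE_{aa}$ and $Z_J=\sum_Nv^N\Psi[\hat u_J^{\otimes N}]|_V$. Then $Z_\CI=Z(v)$ and $Z_{\{a\}}=Z^{(a)}(vu_a)$. For disjoint $J$ and $K$, apply Proposition \ref{prop:product} to $A=\hat u_J^{\otimes k}$, to $B=\hat u_K^{\otimes l}$, and to the part $X$ of $\hat u_{J\cup K}^{\otimes(k+l)}$ supported on the words with exactly $k$ letters in $J$. Summing over $k$ and $l$ gives:
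\[
Z_{J\cup K}=Z_J*Z_K.
\]
This proves the factorization. The left hand side is unchanged if $J$ and $K$ are exchanged, so $Z_k^{(a)}$ and $Z_l^{(b)}$ commute whenever $a\neq b$. The remaining claims follow from \eqref{eq:half}.
\end{proof}

\section{The exponential formula}\label{sec:exp}

In this section we prove the recursion \eqref{eq:rec}, and then identify the logarithms of the series $Z^{(j)}(u)$.

\subsection{A relation between three colours}
Fix $j\in\CI$, and write:
\[
a=j-\tfrac12,\qquad b=j+\tfrac12,\qquad F:=\tau_jE_{aa}-\tau_j^{-1}E_{bb}-cE_{jj}\in\End(W).
\]
Let $\CH_M$ be the algebra of operators on $W^{\otimes M}$ generated by $T_1\ldots T_{M-1}$, with rational functions as coefficients. We will use the standard decomposition, familiar from the construction of Markov traces \cite{J}:
\begin{equation}\label{eq:tower}
\CH_M=\CH_{M-1}+\CH_{M-1}T_{M-1}\CH_{M-1}.
\end{equation}
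It holds because $\CH_M$ is spanned by products along reduced words, one for each permutation, and every element of $\fS_M$ has a reduced word containing $s_{M-1}$ at most once.

\begin{lem}\label{lem:trace}
For $M\geq2$ and $h\in\CH_M$, the operator $\Tr_M[h\,(1\otimes F)]$ vanishes on $V^{\otimes(M-1)}$.
\end{lem}

\begin{proof}
Elements of $\CH_{M-1}$ preserve $V^{\otimes(M-1)}$ and can be taken out of the trace on either side. By \eqref{eq:tower} it is enough to treat $h=1$ and $h=T_{M-1}$. In the first case, $\Tr F=0$ by \eqref{eq:tau}. In the second, $\Tr_2[T(1\otimes F)]$ is a diagonal matrix. By \eqref{eq:R}, its entry at $r\in\CI$ equals $0$ if $r<j$, equals $\tau_jc-c\tau_j=0$ if $r=j$, and equals $c\Tr F=0$ if $r>j$.
\end{proof}

\begin{prop}\label{prop:rec}
The recursion \eqref{eq:rec} holds. That is, for all $N\geq1$:
\[
\partial Z_N^{(j)}=\tau_j\,Z_{N-1}^{(j)}*\partial S_1^{(j-1)}-\tau_j^{-1}\,\partial S_1^{(j)}*Z_{N-1}^{(j)}.
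\]
\end{prop}

\begin{proof}
Let $g_i=T_{N-1}\cdots T_{i+1}T_i$, with $g_N=1$. For a diagonal matrix $E\in\End(W)$ define:
\[
X_E:=\sum_{i=1}^Nz_iY_i,\qquad Y_i:=g_i^{-1}\left(E_{jj}^{\otimes(N-1)}\otimes E\right)g_i.
\]

We first check that $X_E$ is invariant under each simple transposition $s_r$. The tensor $Y_N$ commutes with $T_1\ldots T_{N-2}$. Also $g_iT_r=T_rg_i$ for $r<i-1$, and $g_iT_r=T_{r-1}g_i$ for $r>i$. Hence $T_r$ commutes with $Y_i$ for $i\neq r,r+1$. For the two remaining terms, abbreviate $T=T_r$ and $U=T^{-1}Y_{r+1}$, so that $Y_r=UT$ and $Y_{r+1}=TU$. The matrix $\check R_r(z_{r+1}/z_r)$ is proportional to $C=z_rT-z_{r+1}T^{-1}$, and:
\[
C\,(z_rUT+z_{r+1}TU)-(z_{r+1}UT+z_rTU)\,C=z_rz_{r+1}\left((T^2U-UT^2)-(T^{-1}UT-TUT^{-1})\right).
\]
By \eqref{eq:Hecke} both inner brackets on the right equal $c(TU-UT)$. Therefore $X_E$ is symmetric.

We now compute $\Psi[X_E]|_V$ for the three matrix units which occur in $F$.
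\begin{itemize}
\item Let $E=E_{aa}$, so that $Y_N$ is the projector onto $\ket{j\ldots j,a}$. Since $a<j$, the operator $g_1$ sends $\ket{a,j\ldots j}$ to $\ket{j\ldots j,a}$, while $g_i$ with $i>1$ only rescales it. Thus $X_E$ multiplies $\ket{a,j\ldots j}$ by $z_1$. Proposition \ref{prop:product} with $A=E_{jj}^{\otimes(N-1)}$ and $B=z_1E_{aa}$, together with \eqref{eq:half}, gives:
\[
\Psi[X_E]|_V=c\,Z_{N-1}^{(j)}*\partial S_1^{(j-1)}.
\]
\item Let $E=E_{bb}$, so that $Y_N$ is the projector onto $\ket{j\ldots j,b}$. Since $j<b$, each $g_i$ with $i<N$ sends this vector to a multiple of $\ket{j\ldots j,b,j}$. Thus $X_E$ multiplies $\ket{j\ldots j,b}$ by $z_N$. Proposition \ref{prop:product} with $A=z_1E_{bb}$ and $B=E_{jj}^{\otimes(N-1)}$ gives:
\[
\Psi[X_E]|_V=c\,\partial S_1^{(j)}*Z_{N-1}^{(j)}.
\]
\item Let $E=E_{jj}$. Then every $Y_i$ equals $E_{jj}^{\otimes N}$, so $\Psi[X_E]|_V=\partial Z_N^{(j)}$.
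\end{itemize}

Since $X_E$ is linear in $E$, it remains to show that $\Psi[X_F]|_V=0$. Consider the elements $h_i=(1\otimes g_i)\CR(qz,z)(1\otimes g_i^{-1})$ of $\CH_{2N}$. By the cyclicity of the trace, for $\alpha,\beta\in\CI^N$ we have:
\[
\bra\alpha\Psi[X_F]\ket\beta=\sum_{i=1}^Nz_i\,\bra{\alpha,j\ldots j}\,\Tr_{2N}\left[h_i\,(1\otimes F)\right]\ket{\beta,j\ldots j}
\]
where $j$ is repeated $N-1$ times. Every term vanishes by Lemma \ref{lem:trace}.
\end{proof}

\subsection{Taking the logarithm}
The rest of the argument is formal. It takes place in $\CV$, and we omit the symbol $*$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\partial$ is a derivation, $\CV$ embeds in the skew polynomial algebra $\bigoplus_{r\geq0}\CV p^r$, in which:
\[
[X,p]=\partial X\qquad\text{for all }X\in\CV.
\]
Consider the operators $\xi_i:=\ad S_1^{(i)}$ on this algebra, for $0\leq i\leq d$. They commute by Corollary \ref{cor:factor}, and $\xi_0=q\xi_d$. Let $\CM:=\BF[\xi_1\ldots\xi_d]\,p$.

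Fix $j\in\CI$ and write $Z=Z^{(j)}(u)$. Proposition \ref{prop:rec} says that $Zp-pZ=u\tau_jZ\,\xi_{j-1}(p)-u\tau_j^{-1}\xi_j(p)\,Z$. In terms of the conjugation $\Ad Z:X\mapsto ZXZ^{-1}$, this reads:
\[
(\Ad Z)\,(1-u\tau_j\xi_{j-1})\,p=(1-u\tau_j^{-1}\xi_j)\,p.
\]
By Corollary \ref{cor:factor}, $\Ad Z$ commutes with all the $\xi_i$. It therefore preserves $\CM[[u]]$, and acts on it as:
\[
\Ad Z=\frac{1-u\tau_j^{-1}\xi_j}{1-u\tau_j\xi_{j-1}}.
\]
Write $\log Z=\sum_{k\geq1}L_k^{(j)}u^k/k$, where $L_k^{(j)}\in\CV$ has degree $k$. Since $\ad(\log Z)=\log(\Ad Z)$, we obtain:
\begin{equation}\label{eq:adL}
\ad L_k^{(j)}=\tau_j^k\xi_{j-1}^k-\tau_j^{-k}\xi_j^k\qquad\text{on }\CM.
\end{equation}

For each $k\geq1$, define $\Sigma_k^{(1)}\ldots\Sigma_k^{(d)}\in\CV$ of degree $k$ by the linear system:
\begin{equation}\label{eq:system}
L_k^{(j)}=\tau_j^k\,\Sigma_k^{(j-1)}-\tau_j^{-k}\,\Sigma_k^{(j)}\quad(j\in\CI),\qquad\text{where }\Sigma_k^{(0)}:=q^k\Sigma_k^{(d)}.
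\end{equation}
Its determinant is $\pm\big(q^k\prod_j\tau_j^k-\prod_j\tau_j^{-k}\big)\neq0$, so it has a unique solution in any $\BF$-vector space. By \eqref{eq:adL}, the operators $\ad\Sigma_k^{(i)}$ and $\xi_i^k$, restricted to $\CM$, solve the same system. Hence:
\[
\ad\Sigma_k^{(i)}=\xi_i^k\qquad\text{on }\CM.
\]
Applying this to $p$ and to the elements $\xi_i^lp$ of $\CM$, we find:
\[
\partial\Sigma_1^{(i)}=\xi_ip=\partial S_1^{(i)},\qquad
\partial\Sigma_k^{(i)}=\xi_i^{k-1}\xi_ip=\left[\Sigma_{k-1}^{(i)},\partial S_1^{(i)}\right]\quad(k\geq2),
\]
\[
\partial\left[\Sigma_k^{(i)},\Sigma_l^{(j)}\right]=\left(\xi_i^k\xi_j^l-\xi_j^l\xi_i^k\right)p=0.
\]
Recall that $\partial$ is injective in positive degrees. The first line shows that the $\Sigma_k^{(i)}$ satisfy \eqref{eq:S}, so $\Sigma_k^{(i)}=S_k^{(i)}$. The second line shows that these elements commute. Corollary \ref{cor:factor} and \eqref{eq:system} now give:
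\begin{equation}\label{eq:final}
Z(v)=\exp_*\left(\sum_{k=1}^\infty\frac{v^k}k\sum_{j=1}^du_j^k\left(\tau_j^kS_k^{(j-1)}-\tau_j^{-k}S_k^{(j)}\right)\right),\qquad S_k^{(0)}:=q^kS_k^{(d)}.
\end{equation}
Since $\tau_ju_j=y_j$ and $\tau_j^{-1}u_j=t^{\epsilon_j}y_j$, this is \eqref{eq:main}.
\end{proof}

\begin{rmk}
The lattice formula for $S_k^{(i)}$ in \cite[Section 4.7]{GN} also becomes unconditional, by essentially the argument given there. Enlarge $\CI$ by two colours $a<b$, with signs $+1$ and $-1$, placed immediately after $i$. By \eqref{eq:S}, the elements $S_k^{(i)}$, $S_k^{(a)}$ and $S_k^{(b)}$ of the larger model all restrict to $S_k^{(i)}$ on $V$. Take $u_a=1$, $u_b=-u$ and all other loop weights zero. The exponent in \eqref{eq:final} then restricts to $\sum_k\frac{v^k}k(u^k-1)(t^{k/2}-t^{-k/2})S_k^{(i)}$, and differentiating at $u=1$ gives:
\[
\left(t^{k/2}-t^{-k/2}\right)S_k^{(i)}=\sum_{\gamma\in\{a,b\}^k}(-1)^{m_b(\gamma)}m_b(\gamma)\,\Psi\big[\ket\gamma\bra\gamma\big]\big|_V
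\]
where $m_b(\gamma)$ is the number of letters $b$ in $\gamma$.
\end{rmk}

\end{document}
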